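\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}{0.86\linewidth}\emph{#2}\end{minipage}\end{equation}}
\newcommand{\F}{\mathcal{F}}

\title{\bf A short proof of the characterization\\ of b-perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is a b-coloring when each color is carried by some
vertex whose neighbors carry all the other colors. A graph is b-perfect
when every b-coloring of each of its induced subgraphs is an optimal
coloring. Ho\`ang, Maffray and Mechebbek showed that b-perfect graphs
are characterized by twenty-two forbidden induced subgraphs. We give a
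short, self-contained proof of their theorem. It follows the colors
that are absent around two suitably chosen vertices, and it needs no
earlier special case and no result on perfect graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and all colorings are proper. In a
colored graph, a vertex \emph{lacks} a color if that color appears
neither on it nor on any of its neighbors. A vertex that lacks no color
is a \emph{b-vertex}, and a coloring with a b-vertex of each color is a
\emph{b-coloring}. Irving and Manlove \cite{IM} introduced the
\emph{b-chromatic number} $b(G)$, the maximum number of colors in a
b-coloring of $G$. A color without a b-vertex can be eliminated, so
$b(G)$ is at least the chromatic number $\chi(G)$. Following Ho\`ang
and Kouider \cite{HK}, we call $G$ \emph{b-perfect} if the two numbers
agree on all induced subgraphs of $G$.

Ho\`ang, Linhares Sales and Maffray \cite{HLM} found a family
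$\F=\{F_1,\ldots,F_{22}\}$ of obstructions, described below, and
conjectured that there are no others. This was confirmed in \cite{HMM}.

\begin{theorem}[Ho\`ang, Maffray, Mechebbek \cite{HMM}]\label{thm:main}
The b-perfect graphs are exactly the graphs with no induced subgraph
in $\F$.
\end{theorem}

The statement had been known for bipartite and for $P_4$-free graphs
\cite{HK}, for $3$-colorable and for diamond-free graphs \cite{HLM},
and for chordal graphs \cite{MM}. The proof in \cite{HMM} is the only
one we know of for the general case. It relies on the $P_4$-free case,
on an eleven-part structure theorem from \cite{HLM} for $\F$-free
graphs with a $C_5$, on Seinsche's theorem \cite{Sei}, and on the
perfection of weakly chordal graphs \cite{Hay}. It also develops the
structure of graphs called boats, and it ends with an edge deletion
that has to be tested against the members of $\F$ case by case.

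The proof given here uses none of these. Its main tool is a
configuration of four vertices in two colors, which we call a
\emph{crossing}. Two of the four are not b-vertices, and the colors
they lack point directly to a member of $\F$. In this way ten of the
twenty-two graphs come out of a single paragraph
(Lemma~\ref{lem:sides}). A similar argument shows that, in a minimal
counterexample, every vertex that is not a b-vertex lies on a $C_5$
with a prescribed color pattern (Lemma~\ref{lem:close}). So we treat
$C_5$ last instead of first, when a few local observations suffice.

Several ingredients come from earlier work, and all are proved again
here. Lemma~\ref{lem:dom} is from \cite{HLM}, and Lemma~\ref{lem:c5}
is a light substitute for the structure theorem of that paper. From
\cite{HMM} we take the choice of a minimal counterexample, the
existence of what we call a witness, and the statement of
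Lemma~\ref{lem:hom} with the two substitutions that open its proof.
Lemma~\ref{lem:close} extends the argument given there for $2K_2$-free
graphs. The use of $P_4$-freeness to find common neighbors of
b-vertices, and the idea of growing a $2K_2$ as far as possible, appear
in \cite{MM,HMM}. Lemma~\ref{lem:2k2} is also related to a lemma of
Ho\`ang and Reed \cite{HR} on graphs without homogeneous sets.

\medskip

We now fix the terminology. Subgraphs, paths and cycles are always
induced. We write $P_n$, $C_n$, $K_n$ for the path, cycle and complete
graph on $n$ vertices, and use sums and multiples for disjoint unions.
A vertex \emph{sees} its neighbors and \emph{misses} the other
vertices. The \emph{trace} of $v$ on a set $S$ is $N(v)\cap S$. Two
disjoint sets are \emph{complete} to each other if all edges between
them are present, and \emph{anticomplete} if none is. A vertex outside
$S$ \emph{splits} $S$ if it is neither complete nor anticomplete to
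$S$; when $S$ is connected, it then splits an edge of $S$. A set that no
vertex splits is \emph{homogeneous}. Two vertices forming a homogeneous
set are \emph{twins}, \emph{true} if adjacent and \emph{false}
otherwise. We say that $v$ \emph{dominates} $u$ if $u,v$ are distinct
and non-adjacent and $N(u)\subseteq N(v)$. A \emph{diamond} is $K_4$
minus an edge, and its non-adjacent vertices are its \emph{tips}. A
\emph{prism} consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$ and the
three edges $a_ib_i$.

Here is the family $\F$, numbered as in \cite[Figure~1]{HMM}.
\begin{itemize}
\item $F_1=P_5$, $F_2=P_4+P_3$ and $F_3=3P_3$.

\item $F_8$ and $F_9$ arise from $K_3+P_4$ and $K_3+2P_3$ respectively
by adding a vertex that sees everything except two vertices of the
triangle.

\item Take triangles $d_1d_3x_2$ and $d_2d_4x_1$. Add a set of edges
$E\subseteq\{d_1d_4,d_2d_3,d_3d_4\}$, and possibly the edge $x_1x_2$.
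Unless $d_3$ sees both $d_2$ and $d_4$, give $x_1$ a false twin $x_3$.
Then, unless $d_4$ sees both $d_1$ and $d_3$, give $x_2$ a false twin
$x_4$. We call the ten resulting graphs the \emph{two-triangle graphs}:
\begin{center}
\begin{tabular}{l|cc}
$E$ & without $x_1x_2$ & with $x_1x_2$\\ \hline
all three edges & $F_4$ & $F_{10}$\\
$d_3d_4$ and one other edge & $F_5$ & $F_{11}$\\
$d_1d_4$ and $d_2d_3$ & $F_{12}$ & $F_{15}$\\
one edge & $F_7$ & $F_{14}$\\
no edge & $F_6$ & $F_{13}$
\end{tabular}
\end{center}
Thus $F_4$ is the square of $P_6$, and $F_{10}$ is the complement of
$P_6$, that is, a prism plus an edge. The graph $F_5$ consists of two
diamonds sharing a vertex that is a tip of exactly one of them. The
graph $F_6$ is two disjoint diamonds, and $F_7$ is $F_6$ plus an edge
between two vertices that are not tips.

\item Take a five-cycle $v_1v_2v_3v_4v_5$. Adding a true twin $w$ of
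$v_1$ gives $F_{16}$, and adding also the edge $wv_3$ gives $F_{17}$.
Adding instead, in turn, false twins $v_1',v_4',v_5'$ of $v_1,v_4,v_5$
and then the edge $v_1'v_4'$ gives $F_{19}$.

\item Add to a prism a vertex $e$ that sees $a_1$ and $b_2$, and then a
vertex $f$. We obtain $F_{18}$, $F_{20}$, $F_{21}$, $F_{22}$ when
$N(f)$ is respectively $\{a_2,b_1\}$, $\{a_2,b_3,e\}$,
$\{a_2,a_3,b_1,e\}$, $\{a_1,a_2,b_3,e\}$.
\end{itemize}
Observe that no member of $\F$ has three vertices that are pairwise
twins.

\section{Some lemmas}

We begin with the known, easy half of the theorem.

\begin{lemma}\label{lem:easy}
Every $F\in\F$ satisfies $b(F)>\chi(F)$.
\end{lemma}
\begin{proof}
The bipartite graphs $F_1,F_2,F_3$ have the b-colorings $31231$,
$3123+132$ and $213+123+132$, read along their paths. The graphs $F_8$
and $F_9$ are $3$-colorable. For a b-coloring, color the triangle
$1,2,3$, color the paths $3123$ or $213+123$, and give color $4$ to the
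added vertex, its neighbor in the triangle having color $3$. In a
two-triangle graph the subscripts form a b-coloring with four colors,
while the stable sets $\{d_1,d_2\}$, $\{d_3,x_1,x_3\}$,
$\{d_4,x_2,x_4\}$ cover all vertices. For the other graphs we list the
color classes, with a b-vertex first in each class of the b-coloring.
\[
\begin{array}{l|l|l}
 & \mbox{$3$-coloring} & \mbox{b-coloring}\\ \hline
F_{16},F_{17} & wv_4,\ v_1v_3,\ v_2v_5 & w,\ v_1,\ v_2v_4,\ v_5v_3\\
F_{19} & v_1v_1'v_3,\ v_4v_4'v_2,\ v_5v_5'
       & v_1'v_4,\ v_2v_5,\ v_3v_5',\ v_4'v_1\\
F_{18} & a_1b_2f,\ a_2b_3e,\ a_3b_1 & a_1b_2,\ a_2b_1,\ a_3,\ b_3ef\\
F_{20} & a_1b_2f,\ a_2b_3e,\ a_3b_1 & a_1f,\ b_1a_2,\ a_3b_2,\ b_3e\\
F_{21} & a_1b_2f,\ a_2b_3e,\ a_3b_1 & b_2a_1,\ b_3f,\ a_2b_1,\ a_3e\\
F_{22} & a_1b_2,\ a_2b_3e,\ a_3b_1f & a_2b_3,\ fb_2,\ b_1a_3e,\ a_1
\end{array}
\]
\end{proof}

From now on we suppose that the other half fails. Among the $\F$-free
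graphs with $b>\chi$, let $G$ have the fewest vertices and, subject to
that, the fewest edges. Fix a b-coloring $c$ of $G$ with $k>\chi(G)$
colors. By minimality, $c$ does not restrict to a b-coloring with $k$
colors of any proper subgraph. All remaining lemmas refer to $G$ and
$c$.

\begin{lemma}\label{lem:dom}
If $v$ dominates $u$, then $c(u)\ne c(v)$ and $u$ lacks the color
$c(v)$. In particular, false twins have different colors and are not
b-vertices.
\end{lemma}
\begin{proof}
If the colors were equal, $v$ could replace $u$ both as a neighbor and
as a b-vertex, and $u$ could be deleted. Moreover every neighbor of $u$
sees $v$, so none has color $c(v)$.
\end{proof}

An edge $zy$, written in this order, is \emph{unbalanced} if $z$ is a
b-vertex and $y$ is not. Then $z$ has a neighbor $w$ of a color that
$y$ lacks. We call $w$ an \emph{extension} of $zy$. The path
$y$-$z$-$w$ is a $P_3$ with three colors; in particular, $z$ and $y$
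are not twins.

A \emph{crossing} is a quadruple $(d_1,x_2,x_1,d_2)$ such that $d_1x_2$
and $d_2x_1$ are unbalanced edges, $d_1$ misses $d_2$, and
$c(x_i)=c(d_i)$ for $i=1,2$. A \emph{witness} of a vertex $x$ is a
b-vertex whose only neighbor of color $c(x)$ is $x$.

\begin{lemma}\label{lem:cross}
Some vertex is not a b-vertex. Every such vertex $x_1$ belongs to a
crossing $(d_1,x_2,x_1,d_2)$ in which $d_2$ is a witness of $x_1$.
\end{lemma}
\begin{proof}
Some two vertices $x,x'$ have the same color, as otherwise $G=K_k$. If
all vertices were b-vertices, then $x'$ and its neighbors would be
b-vertices of all $k$ colors in $G-x$, which is impossible.

Now suppose that $x_1$ is not a b-vertex. Some color $j$ has no
b-vertex in $G-x_1$, so every b-vertex of color $j$ in $G$ is a witness
of $x_1$. Let $d_2$ be one of them, let $d_1$ be a b-vertex of color
$c(x_1)$, and let $x_2$ be a neighbor of $d_1$ of color $j$. No witness
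of $x_1$ sees $d_1$. Hence $d_2$ misses $d_1$, and $x_2$ is not a
b-vertex.
\end{proof}

Subscripts on a five-cycle are read modulo $5$.

\begin{lemma}\label{lem:trace}
The trace of any vertex on a five-cycle $v_1v_2v_3v_4v_5$ is empty, is
the whole cycle, or has the form $\{v_{i-1},v_{i+1}\}$ or
$\{v_{i-2},v_i,v_{i+2}\}$.
\end{lemma}
\begin{proof}
Any other trace consists of one, two, three or four consecutive
vertices, and yields $F_1$, $F_1$, $F_{16}$ or $F_{17}$ respectively.
\end{proof}

\begin{lemma}\label{lem:hom}
Every homogeneous set $H\ne V(G)$ is a clique or a stable set.
\end{lemma}
\begin{proof}
Suppose that $H$ is neither. Let $T$ and $Z$ be the sets of vertices
complete and anticomplete to $H$ respectively, and fix $h\in H$. Let
$J$ be the set of colors on $H$; none of them appears in $T$. Replacing
$H$ by a clique or a stable set keeps the graph $\F$-free. Indeed, a
member of $\F$ would use at most two of the new vertices, as they are
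pairwise twins, and $H$ has both an adjacent and a non-adjacent pair.
\claim{h:colors}{There are two colors in $J$, say $1$ and $2$, such
that all b-vertices of color $1$ are in $H$ and all b-vertices of color
$2$ are in $Z$.}
If every color had a b-vertex outside $H$, deleting the edges inside
$H$ would give a smaller counterexample. So color $1$ exists, and
consequently all colors outside $J$ appear in $T$. If every color of
$J$ has a b-vertex in $H$, then $c$ is a b-coloring of $G[H]$, and
minimality gives $|J|=\chi(G[H])<|H|$. Replace $H$ by a clique with one
vertex of each color of $J$. We still have a b-coloring with $k$
colors, and the chromatic number does not increase, contrary to
minimality. This proves (\ref{h:colors}).

A b-vertex of color $1$ and a neighbor of color $2$ form an unbalanced
edge in $H$, whose extensions lie in $H$. So $H$ contains a $P_3$, and
$|J|\ge3$.
\claim{h:basic}{$Z$ contains no $2P_3$, no $P_4$ has both inner
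vertices in $Z$, and no vertex of $T$ sees exactly two vertices of a
triangle in $Z$.}
With a $P_3$ of $H$, the first configuration gives $F_3$ and the third
gives $F_5$. The second has zero, one or two ends in $T$. It then gives
$F_2$ with a $P_3$ of $H$, $F_1$ with $h$, or $F_{16}$ with an edge of
$H$. This proves (\ref{h:basic}).

Let $W$ be $H$ or $Z$. Call an unbalanced edge $zy$ in $W$ \emph{open}
if $W$ contains a path $y$-$z$-$w$, and \emph{closed} otherwise. Those
in $H$ are all open.
\claim{h:closed}{A closed edge $zy$ lies in a triangle
$\Delta\subseteq Z$ on which some $t\in T$ has trace $\{z\}$. No $P_4$
or $2P_3$ is anticomplete to $\Delta$.}
Let $t$ be an extension of $zy$; it lies in $T$. Since $|J|\ge3$, the
b-vertex $z$ has a neighbor $s\ne y$ in $Z$. As $zy$ is closed,
$\Delta=\{z,y,s\}$ is a triangle, and $t$ misses $s$ by
(\ref{h:basic}). The vertex $t$ splits no edge anticomplete to
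$\Delta$, since such an edge would extend $y$-$z$-$t$ to a $P_5$. Let
$R$ be a $P_4$ or $2P_3$ anticomplete to $\Delta$. If $t$ is complete
to $R$, we have $F_8$ or $F_9$. Otherwise $t$ is anticomplete to a
component of $R$, and so is $h$, because $t$ sees $h$. A $P_3$ in that
component forms $F_2$ with $h$-$t$-$z$-$y$. This proves
(\ref{h:closed}).

By (\ref{h:colors}), $Z$ contains an unbalanced edge with colors $2$
and $1$. Using $F_2$ and $F_3$ if it is open, and (\ref{h:closed}) if
it is closed, we obtain:
\claim{h:free}{$H$ contains neither a $P_4$ nor a $2P_3$.}
The next two claims hold for both $W=H$ and $W=Z$. Every $P_4$ that
they exclude is excluded by (\ref{h:basic}) or (\ref{h:free}).
\claim{h:2k2}{No two unbalanced edges $zy$ and $z'y'$ in $W$ form a
$2K_2$.}
Suppose that they do. If both are open, take paths $y$-$z$-$w$ and
$y'$-$z'$-$w'$ in $W$. Since $W$ has no $P_4$, the vertex $w$ misses
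$z',y'$, the vertex $w'$ misses $z,y$, and then $w$ misses $w'$. This
gives a $2P_3$ in $W$, a contradiction.

So we may assume that $zy$ is closed, with $\Delta=\{z,y,s\}$ and $t$
as in (\ref{h:closed}). If $s$ sees one of $z',y'$, then it sees both,
or there is a $P_4$ starting with $z$-$s$. In that case $t$ sees both
too, or there is a $P_4$ starting with $t$-$z$-$s$, and the triangle
$sz'y'$ contradicts (\ref{h:basic}). Hence $\Delta$ is anticomplete to
$\{z',y'\}$. A path $y'$-$z'$-$w'$ in the $P_4$-free set $Z$ would now
be anticomplete to $\Delta$, and with a $P_3$ of $H$ it would
contradict (\ref{h:closed}). So $z'y'$ is closed as well, with a
triangle $\Delta'$ and a vertex $t'$.

By (\ref{h:closed}) applied to the path $h$-$t'$-$z'$-$y'$, the vertex
$t'$ has a neighbor in $\Delta$. It is complete to $\Delta$, or
$y'$-$z'$-$t'$ extends to a $P_5$. Symmetrically, $t$ is complete to
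$\Delta'$. If $t$ misses $t'$, then $y$-$t'$-$h$-$t$-$y'$ is a $P_5$.
Otherwise $y,z,t',t,z',y'$ induce $F_4$. This proves (\ref{h:2k2}).

Put $i=2$ if $W=H$ and $i=1$ if $W=Z$, so that $W$ has no b-vertex of
color $i$.
\claim{h:diamond}{Some vertex $y_W\in W$ of color $i$ sees all
b-vertices in $W$. If $y_W$ lacks a color $\alpha$, and $W$ contains
b-vertices of two different colors of $J$, then $W$ contains a diamond
whose tips are $y_W$ and a vertex of color $\alpha$.}
The neighbors of color $i$ of a b-vertex in $W$ form a non-empty subset
of $W$. These subsets are nested, since two incomparable ones would
give a $P_4$ in $W$ or contradict (\ref{h:2k2}). Take $y=y_W$ in the
smallest.

Let $z,z'\in W$ be b-vertices of different colors of $J$, with
neighbors $w,w'$ of color $\alpha$ respectively. Both $w$ and $w'$ miss
$y$, so they lie in $H$ when $W=H$. If $z$ sees $z'$, then one of
$w,w'$ sees both $z$ and $z'$, or $w$-$z$-$z'$-$w'$ is a $P_4$. If $z$
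misses $z'$, let $s\in W$ be a neighbor of $z'$ of color $c(z)$. Then
$s$ sees $y$, or $z$-$y$-$z'$-$s$ is a $P_4$; and $w$ sees $z'$ and
$s$, or $w$-$z$-$y$ extends to a $P_4$. In both cases some edge of $W$
is complete to $y$ and to a vertex of color $\alpha$. When $W=Z$, that
vertex is not in $T$, by the last part of (\ref{h:basic}). This proves
(\ref{h:diamond}).

Let $y_Z$ lack $\alpha$ and let $y_H$ lack $\beta$. Then $\alpha\ne1$,
and $\beta\in J\setminus\{2\}$ because $y_H$ is complete to $T$. A
b-vertex of color $\beta$ misses $y_H$, so it lies in $Z$. By
(\ref{h:diamond}), $Z$ contains a diamond $D$ whose tips are $y_Z$ and
a vertex of color $\alpha$. A b-vertex $d$ of color $\alpha$ misses
$y_Z$, so it lies in $H\cup T$. If $d\in H$, then (\ref{h:diamond})
gives a diamond in $H$ too, and we have $F_6$. If $d\in T$, then $d$
misses both tips of $D$, so it has at most one neighbor in $D$ by
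(\ref{h:basic}). Now $D$, $d$ and a $P_3$ of $H$ induce $F_6$ or $F_7$.
\end{proof}

\section{Graphs that contain a $2K_2$}

Call a set of vertices a \emph{side} if any two non-adjacent vertices
in it are twins in $G$.

\begin{lemma}\label{lem:sides}
$V(G)$ cannot be partitioned into two sides.
\end{lemma}
\begin{proof}
Let $L,L'$ be such a partition. By Lemma~\ref{lem:dom}, no color is
repeated in a side, and a b-vertex sees all other vertices of its side.
So for a crossing $(d_1,x_2,x_1,d_2)$ we may assume $d_1,x_2\in L$ and
$d_2,x_1\in L'$. Let $d_3$ and $d_4$ be b-vertices of colors lacked by
$x_1$ and $x_2$ respectively. Then $d_3\in L$ and $d_4\in L'$, so
$d_1d_3x_2$ and $d_2d_4x_1$ are triangles. The only possible edges
between them are $d_1d_4$, $d_2d_3$, $d_3d_4$ and $x_1x_2$. If one of
$d_2,d_4$ misses $d_3$, it has a neighbor $x_3\ne d_3$ of color
$c(d_3)$. This neighbor lies in $L'$ and misses $x_1$, so it is a false
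twin of $x_1$. Likewise, if one of $d_1,d_3$ misses $d_4$, then $x_2$
has a false twin $x_4$ in $L$. We have found a two-triangle graph.
\end{proof}

\begin{lemma}\label{lem:2k2}
In every $2K_2$ of $G$, one of the two edges joins twins.
\end{lemma}
\begin{proof}
Suppose that neither does. Extend the two edges to connected sets $P$
and $Q$, anticomplete to each other, with $P\cup Q$ maximal. A vertex
outside $P\cup Q$ with a neighbor in one of these sets then has a
neighbor in the other. Let $U$ and $W$ be the sets of vertices that
split $P$ and $Q$ respectively. If $U$ were empty, $P$ would be a
clique of twins by Lemma~\ref{lem:hom}. So $U\ne\emptyset$, and
likewise $W\ne\emptyset$. A vertex that splits both $P$ and $Q$ is the
middle of a $P_5$. Hence $U$ is complete to $Q$, and $W$ is complete to
$P$.

Consider any $u\in U$ and $w\in W$. Choose edges $pp'$ in $P$ and $qq'$
in $Q$ such that $u$ sees $p$ but not $p'$, and $w$ sees $q$ but not
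$q'$. Then $u$ misses $w$, or $p',p,w,u,q,q'$ induce $F_4$. A vertex
$t$ outside $M=P\cup Q\cup U\cup W$ is complete or anticomplete to
$P\cup Q$.
\begin{itemize}
\item If it is complete and misses $u$, then $w$-$p'$-$t$-$q'$-$u$ is a
$P_5$ when $t$ misses $w$, and $t,u,w,q',p,q$ induce $F_{10}$ when $t$
sees $w$.
\item If it is anticomplete and sees $u$, then $t$-$u$-$q$-$w$-$p'$ or
$q'$-$u$-$t$-$w$-$p'$ is a $P_5$.
\end{itemize}
The same holds with the roles of $u$ and $w$ exchanged. So $M$ is
homogeneous, and $M=V(G)$ by Lemma~\ref{lem:hom}.

Put $L=P\cup W$ and $L'=Q\cup U$. Suppose that $r,r'\in L$ are
non-adjacent and that $s\in L'$ sees $r$ but not $r'$. If $r,r'\in P$,
then $s\in U$; taking $w\in W$ and a non-neighbor $q'\in Q$ of $w$, we
get the path $r'$-$w$-$r$-$s$-$q'$. Otherwise $r,r'\in W$ and $s\in Q$;
taking $u\in U$ and a non-neighbor $p'\in P$ of $u$, we get the path
$r'$-$p'$-$r$-$s$-$u$. Both are copies of $P_5$. Therefore every
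component of the complement of $G[L]$ is homogeneous in $G$, and hence
stable in $G$ by Lemma~\ref{lem:hom}. So $L$ is a side. By symmetry so
is $L'$, contrary to Lemma~\ref{lem:sides}.
\end{proof}

\section{Graphs that contain a prism}

\begin{lemma}\label{lem:prism}
$G$ contains no prism.
\end{lemma}
\begin{proof}
Let $\Pi$ be a prism, labeled as in the introduction. Then $k\ge4$. The
\emph{class} of $p\in\Pi$ is the set of vertices with the same trace as
$p$ on $\Pi-p$. Write $A_i,B_i$ for the classes of $a_i,b_i$, and put
$A=A_1\cup A_2\cup A_3$ and $B=B_1\cup B_2\cup B_3$. An \emph{ear} is a
vertex whose trace on $\Pi$ is a non-adjacent pair. Up to symmetry, the
following table lists all traces of a vertex $v$ that splits $\Pi$.
Brackets mark optional neighbors.
\begin{center}
\begin{tabular}{l|l}
trace of $v$ & consequence\\ \hline
$a_1,[a_3],[b_1]$ & $v$-$a_1$-$a_2$-$b_2$-$b_3$ is a $P_5$\\
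$a_1,a_2,b_1,b_2$ & $a_2$ and the cycle $va_1a_3b_3b_2$ induce $F_{17}$\\
$a_1,a_2,[a_3],b_1,b_3$ & $v$ and $\Pi-a_3$ induce $F_{10}$\\
$a_1,a_2,a_3$ & the edges $va_1$, $b_2b_3$ contradict Lemma~\ref{lem:2k2}\\
$a_1,[a_2],a_3,b_2$ & $v\in A_2$\\
$a_1,b_2$ & $v$ is an ear
\end{tabular}
\end{center}
So the possible traces on any prism are the empty set, the whole prism,
a non-adjacent pair, and the open or closed neighborhood of one of its
vertices.
\claim{p:class}{Every class is homogeneous.}
Otherwise there are $p\in\Pi$, a vertex $x$ in its class, and a vertex
$w$ outside the class that sees exactly one of $p,x$. Replacing $p$ by
$x$ gives another prism, so we may assume that $w$ sees $x$ and misses
$p$. If $R$ is the trace of $w$ on $\Pi$, then both $R$ and
$R\cup\{p\}$ are possible traces, so $|R|$ is $2$ or $3$. If $|R|=3$,
these are the open and closed neighborhoods of $p$, and $w$ is in the
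class of $p$. So $w$ is an ear, and by symmetry $R=\{a_1,b_2\}$ and
$p=a_3$. If $x$ misses $a_3$, then $\Pi,w,x$ induce $F_{22}$. Otherwise
$x$ and the cycle $wa_1a_3b_3b_2$ induce $F_{17}$. This proves
(\ref{p:class}).

An ear forms a $C_5$ with four vertices of $\Pi$. By
Lemma~\ref{lem:trace}, it sees every vertex complete to $\Pi$ and
misses every vertex anticomplete to $\Pi$. So the classes and the ears
together form a homogeneous set. By Lemma~\ref{lem:hom}, this set is
$V(G)$, and each class is a clique or a stable set. Thus $A$ and $B$
are sides, and by Lemma~\ref{lem:sides} there is an ear $e$, say with
trace $\{a_1,b_2\}$.

Let $C$ be the cycle $ea_1a_3b_3b_2$. The classes $A_1,A_3,B_2,B_3$ are
stable because $G$ has no $F_{16}$. Then $A_1=\{a_1\}$ and
$B_2=\{b_2\}$ because $G$ has no $F_{21}$. Up to the symmetry
$a_1\leftrightarrow b_2$, $a_2\leftrightarrow b_1$,
$a_3\leftrightarrow b_3$, another ear $f$ has one of four traces on
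$\Pi$.
\begin{itemize}
\item $\{a_2,b_1\}$: Lemma~\ref{lem:trace} applied to $C$ shows that
$f$ misses $e$, and we have $F_{18}$.
\item $\{a_2,b_3\}$: the same lemma shows that $f$ sees $e$, and we
have $F_{20}$.
\item $\{a_1,b_2\}$: the same lemma shows that $f$ misses $e$.
\item $\{a_1,b_3\}$: $f$ misses $e$, or $f$-$e$-$b_2$-$a_2$-$a_3$ is a
$P_5$.
\end{itemize}
Hence no ear has a neighbor in $A_2\cup B_1$, and $N(e)=\{a_1,b_2\}$.
As $e$ was arbitrary, all ears have degree two, so none is a b-vertex.

By Lemma~\ref{lem:cross} and symmetry, we may assume that $a_1$ is a
witness of $e$. The color $c(e)$ is then absent from
$A\cup B_1\cup B_2$, so its b-vertices lie in $B_3$. By
Lemma~\ref{lem:dom}, $B_3=\{b_3\}$. The b-vertex $b_3$ needs a neighbor
of color $c(a_1)$, and all its neighbors except $b_2$ see $a_1$. So
$c(b_2)=c(a_1)$.

Now $a_1,b_2,b_3$ carry only two colors, the vertices of $A_2$ lack
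$c(e)$, and $A_3$ contains at most one b-vertex. Since $k\ge4$, there
is a b-vertex in $B_1$. By Lemma~\ref{lem:dom}, $B_1$ is a clique, and
hence so is $B$. The closed neighborhood of this b-vertex is
$B\cup\{a_1\}$, and $c(a_1)=c(b_2)$. So the clique $B$ carries all $k$
colors, contrary to $k>\chi(G)$.
\end{proof}

\section{Graphs that contain a $C_5$}

\begin{lemma}\label{lem:close}
For every crossing $(d_1,x_2,x_1,d_2)$ there is a vertex $u$ such that
$d_1x_2x_1d_2u$ is a $C_5$.
\end{lemma}
\begin{proof}
Unbalanced edges do not join twins, so $x_1$ sees $x_2$ by
Lemma~\ref{lem:2k2}. Thus $d_1$-$x_2$-$x_1$-$d_2$ is a $P_4$. Suppose
that it does not extend to a $C_5$. It does not extend to a $P_5$
either, so every neighbor of $d_1$ or $d_2$ sees $x_1$ or $x_2$.

Let $x_1$ lack $\alpha$ and let $x_2$ lack $\beta$. For $i=1,2$, choose
neighbors $u_i$ and $w_i$ of $d_i$ with colors $\alpha$ and $\beta$
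respectively, taking $u_1=u_2$ if possible and $w_1=w_2$ if possible.
Each $u_i$ misses $x_1$ and so sees $x_2$. Each $w_i$ misses $x_2$ and
so sees $x_1$. If $u_1=u_2$ and $w_1=w_2$, the six vertices induce a
prism or $F_{10}$. By symmetry we may therefore assume $u_1\ne u_2$, so
that $u_1$ misses $d_2$ and $u_2$ misses $d_1$. The edges $u_1d_1$ and
$d_2x_1$ form a $2K_2$, so $u_1$ is a true twin of $d_1$.

If $w_1$ misses $u_2$, then $w_1,d_1,x_2,u_2,d_2$ induce a $P_5$ or a
$C_5$, and the latter forms $F_{16}$ with $u_1$. So $w_1$ sees $u_2$.
If $w_1=w_2$, we have $F_{11}$, with $u_1,u_2,w_2$ in the roles of
$d_3,x_3,d_4$. If $w_1\ne w_2$, then symmetrically $w_2$ is a true twin
of $d_2$, and we have $F_{13}$, with $w_1$ in the further role of
$x_4$.
\end{proof}

Given a five-cycle $C=v_1v_2v_3v_4v_5$, let $Z$, $T$, $X_i$ and $Y_i$
be the sets of vertices whose traces on $C$ are respectively
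\[
\emptyset,\qquad V(C),\qquad \{v_{i-1},v_{i+1}\},\qquad
\{v_{i-2},v_i,v_{i+2}\}.
\]
These sets partition $V(G)$ by Lemma~\ref{lem:trace}, and $v_i\in X_i$.
Put $X=\bigcup X_i$ and $Y=\bigcup Y_i$. A pair $\{X_i,X_{i+2}\}$ is
\emph{linked} if some edge joins its two sets.

\begin{lemma}\label{lem:c5}
The following hold for every five-cycle and every $i$.
\begin{enumerate}
\item[(a)] One of $Y_i,Y_{i+2}$ is empty.
\item[(b)] Any two vertices of $T\cup Y$ with different traces are
adjacent.
\item[(c)] $X_i$ is stable, complete to
$X_{i-1}\cup X_{i+1}\cup Y_i\cup T$, and anticomplete to
$Y_{i-1}\cup Y_{i+1}\cup Z$.
\item[(d)] Of any two vertices of $X_i$, one dominates the other.
\item[(e)] At most one pair is linked.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A vertex of $Y_3$ and a vertex of $Y_5$ induce a prism or $F_{10}$
with $C-v_4$.

(b) By (a) and symmetry, consider $y\in Y_5$ and a non-neighbor
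$w\in Y_1\cup T$. If $w\in Y_1$, then $v_2$-$y$-$v_5$-$v_4$-$w$ is a
$P_5$. If $w\in T$, then $w,y$ and $C-v_4$ induce $F_{10}$.

(c) Let $x,x'\in X_1$, and let $w$ see $x$ but not $x'$. Each of $x,x'$
forms a $C_5$ with $C-v_1$. Lemma~\ref{lem:trace}, applied to both
cycles, shows that the trace of $w$ on $C-v_1$ is $\{v_2,v_4\}$ or
$\{v_3,v_5\}$. So a vertex outside $X_3\cup X_4\cup Y_3\cup Y_4$ sees
all of $X_1$ if it sees $v_1$, and none of $X_1$ otherwise. This is (c)
for $i=1$.

(d) Keep $x,x',w$ as in (c), and suppose that some $w'$ sees $x'$ but
not $x$. By symmetry $w$ has trace $\{v_2,v_4\}$ on $C-v_1$. We apply
Lemma~\ref{lem:trace} to $w'$ and the cycle $x'v_2wv_4v_5$. If $w'$
also has trace $\{v_2,v_4\}$ on $C-v_1$, then it misses $w$, and
$x$-$w$-$v_4$-$w'$-$x'$ is a $P_5$. If it has trace $\{v_3,v_5\}$, then
it sees $w$, and the triangles $wxv_2$ and $w'v_5x'$ form a prism.

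(e) Otherwise, up to symmetry, there is an edge $x_1x_4$ with
$x_1\in X_1$ and $x_4\in X_4$, and some $x_2\in X_2$ has a neighbor in
$X_4\cup X_5$. If $x_2$ has a neighbor in $X_4$, then by (d) some
vertex of $X_4$ sees both $x_1$ and $x_2$. It forms $F_{17}$ with the
cycle $x_1x_2v_3v_4v_5$. So $x_2$ misses $x_4$ and sees some
$x_5\in X_5$. For the cycle $v_1x_2v_3x_4v_5$, the vertices $x_1$ and
$x_5$ lie in the sets $Y_2$ and $Y_4$, contrary to (a).
\end{proof}

\section{Proof of the main result}

In view of Lemma~\ref{lem:easy}, it remains to show that $G$ cannot
exist. By Lemmas~\ref{lem:cross} and~\ref{lem:close}, $G$ contains a
$C_5$, so $k\ge4$. Choose a five-cycle $C=v_1v_2v_3v_4v_5$ whose sum of
degrees in $G$ is minimum. We use the notation and the items (a)--(e)
of Lemma~\ref{lem:c5}. Any $x\in X_i$ can replace $v_i$ on $C$, so (d)
gives $N(v_i)\subseteq N(x)$. Hence $Y_i$ is complete to
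$X_{i-2}\cup X_i\cup X_{i+2}$. Together with (c) and
Lemma~\ref{lem:dom}, this yields:
\claim{m:twins}{If $X_i$ is in no linked pair, then its vertices are
pairwise false twins. If it also contains a b-vertex, then
$X_i=\{v_i\}$.}
Next we show:
\claim{m:dom}{Every vertex of $Y_i$ dominates every vertex of
$X_{i-1}\cup X_{i+1}$.}
By symmetry consider $y\in Y_5$ and $x\in X_1$, which are non-adjacent
by (c). The vertex $y$ is complete to $X_2\cup X_3\cup X_5$, and by (b)
to $T\cup(Y\setminus Y_5)$. So by (c), a vertex $x'$ that sees $x$ and
misses $y$ lies in $X_4$. But then the triangles $xx'v_5$ and
$v_2v_3y$ form a prism. This proves (\ref{m:dom}).
\claim{m:y}{$Y$ is empty.}
Suppose that $Y_5\ne\emptyset$. By (\ref{m:dom}) and
Lemma~\ref{lem:dom}, $X_1\cup X_4$ contains no b-vertex. By
Lemmas~\ref{lem:cross} and~\ref{lem:close}, there are a crossing
$(d,x,v_1,d')$ and a five-cycle $dxv_1d'u$. We locate $d$, $d'$ and $x$
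in turn.

Since $v_2$ sees $v_1$, Lemma~\ref{lem:trace} applied to this cycle
shows that $v_2$ sees $d$ or $u$. If $d\in Z$, then each of $x,u$ has
neighbors in both $C$ and $Z$, so both lie in $T\cup Y$ by (c). They
are non-adjacent and only $x$ sees $v_1$, contrary to (b). So
$d\notin Z$. Also $d\notin Y_2\cup Y_5$, since these vertices dominate
$v_1$ while $c(d)=c(v_1)$. As $d$ is a b-vertex that misses $v_1$, it
follows that $d\in X_3$. Then $Y_4=\emptyset$ by (\ref{m:dom}).

The b-vertex $d'$ sees $v_1$ and misses $d$, so $d'\in X_5$. Then
$Y_1=\emptyset$ by (\ref{m:dom}). The vertex $x$ sees $v_1$ and misses
$d'$, so $x\in X_2\cup X_5$. Since $c(x)=c(d')$, item (d) and
Lemma~\ref{lem:dom} exclude $X_5$. So $x\in X_2$.

We have found a b-vertex in $X_3$, and a vertex in $X_2$ that is not a
b-vertex. Starting from $v_4$ instead of $v_1$, we find the same with
$X_2$ and $X_3$ exchanged. By (\ref{m:twins}), each of $X_2,X_3$ is in
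a linked pair. These two pairs are distinct, contrary to (e). This
proves (\ref{m:y}).

By (c) and (\ref{m:y}), $X$ is homogeneous, so $X=V(G)$ by
Lemma~\ref{lem:hom}. By (d), each $X_i$ contains at most one b-vertex,
so at least four of these five sets contain one. If no pair is linked,
four of the sets are single b-vertices by (\ref{m:twins}), and one of
these has degree two, contrary to $k\ge4$. So we may assume that
$\{X_1,X_4\}$ is the unique linked pair. Then $X_5=\{v_5\}$, since $C$,
a second vertex of $X_5$, and an edge between $X_1$ and $X_4$ would
induce $F_{19}$.

Some b-vertex lies in $X_2\cup X_3$, and the color $c(v_5)$ is absent
from $X_1\cup X_4$. So this color appears in $X_2\cup X_3$, and by
symmetry we may assume that it appears in $X_2$. By (\ref{m:twins}),
every b-vertex in $X_2\cup X_5$ then has color $c(v_5)$. Therefore
$X_1,X_3,X_4$ contain b-vertices of three distinct further colors, and
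$X_3=\{v_3\}$. The b-vertex in $X_1$ has all its neighbors in
$X_2\cup X_4\cup\{v_5\}$, where the color $c(v_3)$ does not appear. So
it lacks that color. This contradiction proves
Theorem~\ref{thm:main}. \hfill$\Box$

\end{document}
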